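\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kp}{k_{+}}
\newcommand{\km}{k_{-}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Quasi-Cross Tilings \\ Without the Lattice Assumption}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study arbitrary translational tilings of $\R^n$ by
$(\kp,\km,n)$-quasi-crosses, that is, perfect codes, linear or not, which
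correct one limited-magnitude error. Lattice tilings are governed by group
splittings. We show that much of this arithmetic is forced on every tiling.
Let $K=\kp+\km$ and let $v=nK+1$ be the volume of the tile. If a tiling exists,
then every prime $p>\kp$ dividing $v$ admits a signed splitting of $\Z_p$. If,
in addition, $v$ is prime to $\kp!$, then the set of error values is a direct
factor of the group of units modulo $v$.

It follows that for $K\geq 3$ the dimensions with a tiling have density zero.
When $v$ is prime to $\kp!$ and either $v$ or $K$ is a prime power, a tiling
exists if and only if a lattice tiling does. We determine all dimensions with
a tiling for every cross, semi-cross and quasi-cross with arms of length at
most $4$, except for two shapes which contain the open problem of perfect
codes over six letters. In contrast, packings of density $1-O(\log n/n)$ exist
for all arm lengths and in all dimensions.
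\end{abstract}

\section{Introduction}
\label{sec:intro}

A multi-level flash cell represents a symbol by an amount of charge.
Over-programming and disturbs add a little charge, and leakage removes a
little. Typical errors are therefore small, and their size depends on their
direction. Extending the asymmetric model of \cite{Cas10}, Schwartz
\cite{Sch12} described this by a channel on $\Z^n$ in which an entry may
increase by at most $\kp$ or decrease by at most $\km$.

When at most one entry is affected, the error vectors form a
\emph{$(\kp,\km,n)$-quasi-cross}. The cases $\km=0$ and $\km=\kp$ are the
classical semi-cross and cross \cite{SteSza94}, and we include both. A perfect
code for the channel is a tiling by translates of this shape. The basic
question is for which triples $(\kp,\km,n)$ a tiling exists.

Nearly all work on this question concerns lattice tilings, which are
equivalent to splittings of Abelian groups \cite{Hic83,SteSza94}. For
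quasi-crosses, constructions and non-existence results were given in
\cite{Sch12,Sch14,Yar13,ZhaGe18}. The groups $\Z_p$ which can be split were
described for many short arm lengths in \cite{YuaZha20,Ye20,YuaFenGe25}. Leung
and Zhang \cite{LeuZha26} recently classified the purely-singular splittings
for semi-crosses.

The lattice assumption is a true restriction. For example, the cross with arms
of length $4$ tiles $\Z^{10}$, but not by an integer lattice \cite{Ste72}.
Without the assumption there is no group to split, and much less is known. The
general necessary conditions of which we are aware are of two kinds. Geometric
arguments exclude dimensions that are small compared with the arms
\cite{SteSza94,WeiSch22}. A theorem of Szegedy \cite{Sze98} reduces to the
lattice case when the volume of the tile is a prime.

In this work we make no assumption on the tiling, not even periodicity. Write
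$M=\{-\km,\dots,\kp\}\setminus\{0\}$, $K=|M|$ and $v=nK+1$. Our results are as
follows.
\begin{itemize}
\item If a tiling exists, then for every prime $p>\kp$ dividing $v$, the set
$M$ splits $\Z_p$ with integer weights. In particular $p\equiv1\pmod K$. If
$K$ is a prime power, then $M$ splits $\Z_p$ in the usual sense
(Theorem~\ref{th:large}).
\item If a tiling exists and $\gcd(v,\kp!)=1$, then $M$ is a direct factor of
$\Z_v^*$ (Theorem~\ref{th:nonsing}). For such $v$, tilings and lattice tilings
exist in the same dimensions whenever $v$ or $K$ is a prime power
(Theorem~\ref{th:equiv}).
\item For $\kp\leq4$ and $K\neq5$ we determine exactly the dimensions with a
tiling (Theorem~\ref{th:short}). In particular, the classification of
$(2,1,n)$-quasi-cross lattice tilings in \cite{Sch12} holds for all tilings.
\item In every dimension there is a packing of density $1-O(\log n/n)$
(Theorem~\ref{th:near}).
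\end{itemize}

The main idea is to stand at a point which is not a codeword, and record the
distances at which codewords are seen along the $n$ axes. For $v$ prime to
$\kp!$, the dilation lemma for tilings shows that these distances form a
\emph{multiplicative} complement of $M$. They take the place of the splitter
set. A spectral argument then makes this complement periodic.

We do not classify all shapes. In general we do not determine which primes
$p\leq\kp$ may divide $v$. Moreover, a perfect single-error-correcting code
over $K+1$ letters gives a tiling. A full classification would therefore bear
on the existence of such codes over alphabets whose size is not a prime power,
which is a long-standing open problem. The two shapes with $\kp\leq4$ that we
leave undecided correspond to the smallest such alphabet.

Section~\ref{sec:prelim} fixes notation and recalls the tools we use.
Section~\ref{sec:const} constructs tilings and nearly-perfect packings.
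Section~\ref{sec:restrict} proves the restrictions on arbitrary tilings, and
Section~\ref{sec:conc} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Quasi-Crosses, Packings, and Tilings}

Throughout, $0\leq\km\leq\kp$ and $\kp\geq1$, and $M$, $K$, $v$ are as above.
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. The
$(\kp,\km,n)$-quasi-cross is the set
\[\cE_n=\{0\}\cup\{me_i ~|~ 1\leq i\leq n,\ m\in M\},\]
and $v=|\cE_n|$ is its \emph{volume}. Note that $\gcd(v,K)=1$. We call $v$
\emph{non-singular} if $\gcd(v,\kp!)=1$.

A set $C\subseteq\Z^n$ of \emph{codewords} is a \emph{packing} if $y-\cE_n$
contains at most one codeword for every $y\in\Z^n$. It is a \emph{tiling} if
$y-\cE_n$ always contains exactly one.\footnote{A union of unit cubes which
tiles $\R^n$ by translations also does so by integer translations
\cite{SteSza94}, so nothing is lost by working in $\Z^n$.} A tiling which is a
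subgroup of $\Z^n$ is a \emph{lattice tiling}.

The \emph{mean} $\mean{h}$ of a function $h$ on $\Z^n$ is the limit of its
averages over the cubes $[-r,r]^n$, when this limit exists. The \emph{packing
density} of $C$ is $v\mean{1_C}$. For a tiling it equals $1$.

\subsection{Splittings and Factors}

\begin{definition}
Let $A$ be a multiset in a finite Abelian group $\Gamma$, written
multiplicatively. We call $A$ a \emph{factor} of $\Gamma$ if there is a set $B$
such that every element of $\Gamma$ is uniquely a product $ab$ with $a\in A$,
$b\in B$. We call $A$ a \emph{signed factor} if there is a function
$S:\Gamma\to\Z$ with
\[\sum_{a\in A}S(x/a)=1\qquad\text{for all $x\in\Gamma$.}\]
\end{definition}

Summing over $x$ shows that the size of a signed factor divides $|\Gamma|$. If
the image of $A$ in a quotient of $\Gamma$ is a factor, then so is $A$, with
the preimage of $B$ as its complement.

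For a prime $p>\kp$, the set $M$ \emph{splits} $\Z_p$ if it is a factor of
$\Z_p^*$. We denote the set of these primes by $\cP(M)$.

The following lemma is the cyclotomic argument of Newman \cite{New77} and of
Coven and Meyerowitz \cite{CovMey99}, applied to signed factors. We count $1$
as a prime power.

\begin{lemma}
\label{lem:signed}
Let $A$ be a signed factor of a finite cyclic group $\Gamma$. Suppose that
$|A|$ is a prime power, or that $A=\{1,\epsilon\}\cdot A'$ where $\epsilon^2=1$
and $|A'|$ is a prime power. Then $A$ is a factor of $\Gamma$.
\end{lemma}
\begin{IEEEproof}
Let $|A|=\ell^j$ with $\ell$ prime, and write $|\Gamma|=d=\ell^Ed'$ with
$\ell\nmid d'$. Using a generator of $\Gamma$, regard $A$ and $S$ as integer
polynomials. Then
\[A(X)S(X)\equiv\frac{X^d-1}{X-1}\pmod{X^d-1},\]
and $A(1)S(1)=d$. Each cyclotomic polynomial $\Phi_{\ell^i}$, $1\leq i\leq E$,
divides $A$ or $S$. Since $\Phi_{\ell^i}(1)=\ell$, at most $E-j$ of them divide
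$S$. Hence there is a set $J\subseteq\{1,\dots,E\}$ of size $j$ with
$\Phi_{\ell^i}\mid A$ for all $i\in J$. The polynomial
\[B(X)=\frac{X^d-1}{X^{\ell^E}-1}\prod_{1\leq i\leq E,\ i\notin J}\Phi_{\ell^i}(X)\]
has non-negative coefficients. The product $AB$ is divisible by
$(X^d-1)/(X-1)$, and $A(1)B(1)=d$. So $AB\equiv(X^d-1)/(X-1)$ modulo $X^d-1$,
and $A$ is a factor.

In the second case $\epsilon\neq1$, since otherwise $\sum_aS(x/a)$ would be
even. The function $S(x)+S(\epsilon x)$ shows that $A'$ is a signed factor of
$\Gamma/\{1,\epsilon\}$. By the first case it is a factor. Lifting each element
of its complement to $\Gamma$ gives a complement of $A$.
\end{IEEEproof}

\subsection{Dilations}

The next lemma is well known \cite{Tij95,Sze98,GreTao21}. We include its short
proof, since we also need the congruence.

\begin{lemma}
\label{lem:dilate}
Let $A$ and $B$ be subsets of an additive Abelian group, with $A$ finite, such
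that every element is uniquely $a+b$ with $a\in A$, $b\in B$. For $\tau\in\Z$
let
\[g_\tau(y)=|\{a\in A ~|~ y-\tau a\in B\}|.\]
If $\gcd(\tau,|A|)=1$, then $g_\tau=1$ identically. If $p$ is a prime dividing
$|A|$, then all values of $g_p$ are divisible by $p$.
\end{lemma}
\begin{IEEEproof}
Since $g_1=1$, we have $\sum_{a\in A}g_\tau(y-a)=|A|$ for all $\tau$ and $y$.
Thus $g_\tau=1$ as soon as $g_\tau\geq1$ everywhere or $g_\tau\leq1$
everywhere.

Let $p$ be a prime. Modulo $p$, the $p$-fold convolution of $1_A$ with itself
is congruent to the indicator of the multiset $\{pa ~|~ a\in A\}$. Convolving
with $1_B$ gives $g_p\equiv|A|^{p-1}\pmod p$. This proves the last claim, and
it gives $g_p\geq1$ when $p\nmid|A|$.

If $y+a=b$ and $y+a'=b'$, then $a'+b=a+b'$, so $a=a'$. Hence $g_{-1}\leq1$. The
claim for general $\tau$ follows by applying these steps repeatedly.
\end{IEEEproof}

The following consequence is due to Zhang and Ge \cite{ZhaGe18} in the setting
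of splittings.

\begin{corollary}
\label{cor:odd}
Let $K$ be odd and $\km\geq1$. Then $M$ is not a factor of $\Z_d^*$ for any $d$
prime to $\kp!$. In particular, $\cP(M)=\emptyset$.
\end{corollary}
\begin{IEEEproof}
Otherwise Lemma~\ref{lem:dilate} with $\tau=2$ would show that the squares of
the elements of $M$ are distinct in $\Z_d^*$. But $1,-1\in M$.
\end{IEEEproof}

\section{Constructions of Tilings and Packings}
\label{sec:const}

\subsection{Tilings}

We first recall two known methods, in the form needed for our classification.
The first lifts a Hamming code \cite{Ste72,Cas10}. The second is the usual
product of splittings \cite{Hic83,Yar13}, with one factor allowed to be an
arbitrary tiling.

\begin{construction}
\label{con:hamming}
Let $w$ be a prime power. Suppose that either $w=K+1$ and $r=1$, or $\km=0$,
$w=2\kp+1$ and $r=2$. Define $\psi:\Z^r\to\Z_w$ by $\psi(x)=x$ in the first
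case and by $\psi(x,x')=x-x'$ in the second. Fix any bijection from $\Z_w$ to
$\F_w$.

For $j\geq1$ let $n=r(w^j-1)/(w-1)$. Cut a vector of $\Z^n$ into blocks of
length $r$, and map each block to $\F_w$ by $\psi$ and the bijection. Let $C$
be the set of vectors whose image lies in the Hamming code of redundancy $j$
over $\F_w$.
\end{construction}

\begin{construction}
\label{con:product}
Let $C\subseteq\Z^n$ be a tiling of volume $v$, where we allow $n=0$ and $v=1$.
Let $p\in\cP(M)$, and let $\{s_1,\dots,s_r\}$ be a complement of $M$ in
$\Z_p^*$. Write a vector of $\Z^{np+r}$ as $(x^{(0)},\dots,x^{(p-1)},u)$ with
$x^{(\alpha)}\in\Z^n$ and $u\in\Z^r$. Let $C'$ consist of the vectors with
$\sum_\alpha x^{(\alpha)}\in C$ and
\[\sum_{\alpha=0}^{p-1}\alpha\sum_{i=1}^n x^{(\alpha)}_i+\sum_{i=1}^r s_iu_i\equiv0\pmod p.\]
\end{construction}

\begin{theorem}
\label{th:const}
Construction~\ref{con:hamming} gives a tiling of volume $w^j$.
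Construction~\ref{con:product} gives a tiling of volume $vp$, which is a
lattice tiling if $C$ is.
\end{theorem}
\begin{IEEEproof}
In Construction~\ref{con:hamming}, $\psi$ maps $\cE_r$ bijectively onto $\Z_w$.
So $y-\cE_n$ is mapped bijectively onto the Hamming ball of radius one around
the image of $y$, and this ball contains exactly one Hamming codeword. Since
$rK=w-1$, the volume is $w^j$.

In Construction~\ref{con:product}, take any vector, and let $t\in\cE_n$ be the
unique element with $\sum_\alpha x^{(\alpha)}-t\in C$. If $t=me_i$, the error
must be $me_i$ in one of the blocks $x^{(\alpha)}$. As $m$ is invertible modulo
$p$, exactly one $\alpha$ satisfies the congruence. If $t=0$, the error must be
zero or lie in $u$, and exactly one such error satisfies the congruence. The
volume is $K(np+r)+1=vp$, and the last claim is clear.
\end{IEEEproof}

\subsection{Nearly-Perfect Packings}

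We next show that the sphere-packing bound can always be approached closely.
The obstructions of Section~\ref{sec:restrict} are therefore purely arithmetic.
The recursion below is in the spirit of those used for Hamming spaces in
\cite{Phe84,KabPan88}.

Call a coloring of $\Z^n$ \emph{proper} if it is injective on $y-\cE_n$ for
every $y$. Each color class of a proper coloring is a packing. Put $q=K+1$ and
$Q=\kp!$.

\begin{construction}
\label{con:color}
Let $\gcd(P,Q)=1$, and let $\phi':\Z^{n'}\to\Z_P$ be a proper coloring, not
necessarily onto. For $z=(z_\alpha)_{\alpha\in\Z_P}\in\Z^P$ and $u\in\Z^{n'}$,
define
\[\phi(z,u)=\Bigl(\sum_\alpha z_\alpha,\ \sum_\alpha\alpha z_\alpha+\phi'(u)\Bigr)\in\Z_q\times\Z_P.\]
\end{construction}

\begin{theorem}
\label{th:near}
Let $\lambda(n)$ be the number of base-$q$ digits of $n$, with $\lambda(0)=0$.
For every $n$, there is a periodic proper coloring of $\Z^n$ with at most
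$v+qQ\lambda(n)$ colors. Hence, for fixed $\kp$ and $\km$, there are packings
of density $1-O(\log n/n)$.
\end{theorem}
\begin{IEEEproof}
The coloring $\phi$ is proper. Indeed, subtracting $m$ from $z_\alpha$ changes
the color by $-(m,m\alpha)$. These changes are distinct and have a non-zero
first entry. The remaining points of $y-\cE_{P+n'}$ keep the first entry, and
$\phi'$ separates them.

We use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$ and
$D=1+qQ(\lambda(n)-1)$. Choose $P\equiv1\pmod Q$ with
\[nK+D\leq qP<nK+D+qQ,\]
and let $n'=\max\{n-P,0\}$. Then $n'\leq n/q$, so $\lambda(n')\leq\lambda(n)-1$.
If $n'>0$, the induction hypothesis colors $\Z^{n'}$ with at most
$n'K+D=nK+D-PK\leq P$ colors. If $n'=0$, one color suffices.

Construction~\ref{con:color} now colors $\Z^{P+n'}$ with $qP<v+qQ\lambda(n)$
colors. Since $P+n'\geq n$, we may restrict it to $\Z^n$. The largest color
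class gives the required packing.
\end{IEEEproof}

\section{Restrictions on the Parameters of Arbitrary Tilings}
\label{sec:restrict}

In this section $n\geq1$, $C\subseteq\Z^n$ is any tiling, and $f=1_C$. Let $U$
be the set of integers prime to $v$.

A Laurent polynomial $R=\sum_ar_ax^a$ in $x_1,\dots,x_n$ acts on functions by
$(Rh)(y)=\sum_ar_ah(y-a)$. We write $R(x^\tau)$ for
$R(x_1^\tau,\dots,x_n^\tau)$, and $R(1)$ for the sum of the coefficients. The
quasi-cross corresponds to
\[T(x)=1+\sum_{i=1}^n\sum_{m\in M}x_i^m.\]

For $b\in\Z$ let $f_b=\sum_ix_i^bf$. Thus $f_b(y)$ is the number of axes
through $y$ on which a codeword is seen at offset $b$. Put
\[g_\tau=T(x^\tau)f=f+\sum_{m\in M}f_{\tau m}.\]
Lemma~\ref{lem:dilate} gives
\begin{align}
g_\tau&=1 &&\text{for all $\tau\in U$,}\label{eq:unit}\\
g_p&\equiv0\pmod p &&\text{for all primes $p\mid v$.}\label{eq:cong}
\end{align}
Also $\mean{f}=1/v$, $\mean{f_b}=n/v$ and $\mean{g_\tau}=1$, for all $b$ and
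$\tau$.

\subsection{The Spectrum of a Tiling}

Call an integer Laurent polynomial $R$ a \emph{relation} if
$R(x^\tau)f=R(1)/v$ identically, for every $\tau\in U$. By \eqref{eq:unit}, $T$
is a relation. Fix a finite set $\cF$ of relations containing $T$. Let $\T$ be
the unit circle, and define
\[Z=\{z\in\T^n ~|~ R(z^\tau)=0\text{ for all $R\in\cF$, $\tau\in U$}\}.\]

By a diagonal argument there is a sequence of cubes $[-r_j,r_j]^n$ along which
the averages of $f(y)f(y-a)$ converge for every $a\in\Z^n$. We fix such a
sequence, and call a set \emph{negligible} if its density along the sequence is
zero. The next lemma is a variant of arguments in \cite{Bha20,KarSza20}.

\begin{lemma}
\label{lem:spec}
\begin{enumerate}
\item $Z$ is a finite union of cosets $\zeta H$, where $\zeta\in\T^n$ has finite
order and $H$ is a closed connected subgroup.
\item If an integer Laurent polynomial $R$ vanishes on $Z$, then $Rf=R(1)/v$
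outside a negligible set.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Let $D\subset\Z^n$ be the set of exponents occurring in $\cF$. Given
$z\in Z$, partition $D$ into classes according to the value of $z^{vd}$. Let
$R=\sum_dr_dx^d\in\cF$ and $\tau\in U$. For all $j\in\Z$ we have $\tau+jv\in U$,
so
\[\sum_{d\in D}r_dz^{\tau d}(z^{vd})^j=0.\]
Distinct exponential sequences are linearly independent. Hence the sum of
$r_dz^{\tau d}$ over each class is zero.

Let $G$ be the closed subgroup of all $h\in\T^n$ with $h^{vd}=h^{vd'}$ whenever
$d$ and $d'$ are in the same class. Let $H$ be its identity component. For such
$d,d'$, the function $h^{d-d'}$ takes finitely many values on $H$, so it equals
$1$ there. Thus the class sums also vanish at $zh$ for $h\in H$, and
$zH\subseteq Z$.

Since $z\in G$, the coset $zH$ is one of the finitely many components of $G$,
and each of them contains a point of finite order. Finally, there are only
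finitely many partitions of $D$.

2) Let $F=f-1/v$. The limiting autocorrelation of $F$ is positive definite. By
the Herglotz--Bochner theorem, there is a finite measure $\mu$ on $\T^n$ such
that, for every Laurent polynomial $R$, the averages of $|RF|^2$ along our
cubes tend to $\int|R|^2\,d\mu$.

For $R\in\cF$ and $\tau\in U$ we have $R(x^\tau)F=0$. So $\mu$ is supported on
$Z$. If $R$ vanishes on $Z$, the averages of $|RF|^2$ therefore tend to zero.
As $RF=Rf-R(1)/v$ takes finitely many values, it vanishes outside a negligible
set.
\end{IEEEproof}

\begin{lemma}
\label{lem:point}
For every prime $p\mid v$, the set $Z$ contains a point of order $p^e$ for some
$e\geq1$.
\end{lemma}
\begin{IEEEproof}
The identity is not in $Z$, because $T(1)=v$. Suppose that $Z$ has no point of
$p$-power order, and let $\zeta H$ be one of the cosets from
Lemma~\ref{lem:spec}. If $\zeta^{p^e}\in H$, then $\zeta^{p^e}=h^{p^e}$ for some
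$h\in H$, as $H$ is divisible. Then $\zeta h^{-1}\in Z$ has $p$-power order.
Hence the order of $\zeta$ modulo $H$ is not a power of $p$.

It follows that some character $x^a$ is trivial on $H$ and takes at $\zeta$ a
value whose order $d$ is not a power of $p$. The polynomial $\Phi_d(x^a)$
vanishes on $\zeta H$, and $p\nmid\Phi_d(1)$.

Let $R$ be the product of these polynomials over all the cosets. It vanishes on
$Z$, and $p\nmid R(1)$. By Lemma~\ref{lem:spec}, the integer $(Rf)(y)$ equals
$R(1)/v$ for some $y$. This contradicts $p\mid v$.
\end{IEEEproof}

\subsection{Large Prime Divisors of the Volume}

\begin{theorem}
\label{th:large}
Suppose that the $(\kp,\km,n)$-quasi-cross tiles $\Z^n$, and let $p>\kp$ be a
prime dividing $v$.
\begin{enumerate}
\item $M$ is a signed factor of $\Z_p^*$. In particular, $p\equiv1\pmod K$.
\item If $K$ is a prime power, or if $\km=\kp$ is a prime power, then
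$p\in\cP(M)$.
\item Let $a,b$ be prime to $p$, and suppose $f_{a\tau}=f_{b\tau}$ for all
$\tau\in U$. Then the function $S$ witnessing 1) may be chosen with
$S(x/a)=S(x/b)$ for all $x$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Take $\cF=\{T\}$, and in part 3) add the relation $\sum_i(x_i^a-x_i^b)$. By
Lemma~\ref{lem:point}, $Z$ contains a point
$z=(\omega^{s_1},\dots,\omega^{s_n})$, where $\omega$ is a primitive $p^e$-th
root of unity, $e\geq1$, and $s_i\in\Z_{p^e}$. For $x\in\Z_p$ let
\[\nu(x)=|\{i ~|~ s_i=p^{e-1}x\}|.\]
If $m$ is prime to $p$, then exactly $\nu(x/m)$ indices $i$ satisfy
$ms_i=p^{e-1}x$.

The minimal polynomial of $\omega$ is $\sum_{j=0}^{p-1}X^{jp^{e-1}}$. So if
integers $c_u$, $u\in\Z_{p^e}$, satisfy $\sum_uc_u\omega^u=0$, then $c_u$ is
constant on the subgroup $p^{e-1}\Z_{p^e}$. Applying this to $T(z)=0$ gives
\[\sum_{m\in M}\nu(x/m)=1+K\nu(0)\qquad\text{for all $x\in\Z_p^*$.}\]
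Thus $S(x)=\nu(x)-\nu(0)$ proves 1). Part 2) follows from
Lemma~\ref{lem:signed}, with $\epsilon=-1$ in the case of a cross.

For 3), the same observation applied to the second relation gives
$\nu(x/a)-\nu(x/b)=\nu(0)-\nu(0)=0$.
\end{IEEEproof}

By Construction~\ref{con:product}, part 2) is sharp. For these shapes, the
primes above $\kp$ which divide the volume of some tiling are exactly those
which divide the volume of some lattice tiling.

\begin{corollary}
\label{cor:rare}
Fix $\kp$ and $\km$ with $K\geq3$. The number of dimensions $n\leq X$ in which
a tiling exists is
\[O\bigl(X/(\log X)^{1-1/\varphi(K)}\bigr),\]
where $\varphi$ is Euler's function. If $K$ is an odd prime power and
$\km\geq1$, then all prime factors of $v$ are at most $\kp$. In that case the
number of such dimensions is $O((\log X)^{\pi(\kp)})$, where $\pi$ counts
primes.
\end{corollary}
\begin{IEEEproof}
The integer $v\leq KX+1$ has no prime factor $p>\kp$ with $p\not\equiv1\pmod K$.
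The first bound follows from the upper-bound sieve \cite{HalRic74} and Mertens'
theorem for arithmetic progressions. The second claim follows from
Theorem~\ref{th:large} and Corollary~\ref{cor:odd}.
\end{IEEEproof}

\subsection{Non-Singular Volumes}

When $v$ is non-singular we have $M\subseteq U$. For $y\notin C$, equation
\eqref{eq:unit} then says that $\{b\in U ~|~ f_b(y)=1\}$ meets every dilate
$\tau M$, $\tau\in U$, exactly once. We now turn this into a factorization of a
finite group.

\begin{theorem}
\label{th:nonsing}
Suppose that the $(\kp,\km,n)$-quasi-cross tiles $\Z^n$ and that $v$ is
non-singular. Let $v_0$ be the product of the distinct primes dividing $v$.
Then $M$ is a factor of $\Z_{v_0}^*$, and hence of $\Z_v^*$.
\end{theorem}
\begin{IEEEproof}
If $\km<\kp$, let $E=\{1\}$ and $M'=M$. If $\km=\kp$, let $E=\{1,-1\}$ and
$M'=\{1,\dots,\kp\}$. In both cases $M=E\cdot M'$, and $\kp$ is the only element
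of $M'$ of largest absolute value.

Take $\cF=\{T\}$, and write $Z$ as in Lemma~\ref{lem:spec}. Choose $\sigma\in U$
and a power $L>1$ of $v$ such that $\zeta^{\sigma L}=1$ for each of the finitely
many coset representatives $\zeta$. For $b\in U$ define
\[P_b(x)=\sum_{i=1}^n\sum_{\epsilon\in E}x_i^{\sigma\epsilon b}.\]
Then $T(x^{\sigma\tau})=1+\sum_{m\in M'}P_{\tau m}(x)$ for $\tau\in U$.

\textbf{Step 1:} We show that for $z\in Z$ and $b\in U$, the value $P_b(z)$
depends on $b$ only modulo $L$.

Fix one of the cosets $\zeta H$. Identify the character group of $H$ with a
lattice $\Z^d$, written additively, and let $\chi_i$ be the character
$h\mapsto h_i$. For $\theta\in\Z^d$ and $b\in U$ put
\[c_\theta(b)=\sum_{(i,\epsilon):\ \epsilon\chi_i=\theta}\zeta_i^{\sigma\epsilon b}.\]
This depends on $b$ only modulo $L$, and it is zero for all but finitely many
$\theta$. For $h\in H$,
\[P_b(\zeta h)=\sum_\theta c_\theta(b)\,\theta(h)^{\sigma b}.\]

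For $\tau\in U$, the function $h\mapsto T((\zeta h)^{\sigma\tau})$ vanishes on
$H$. Its coefficient at the character $\sigma\tau\eta$, where $\eta\neq0$, is
therefore zero:
\begin{equation}
\label{eq:top}
\sum_{\substack{m\in M',\ \theta\in\Z^d\\ m\theta=\eta}}c_\theta(\tau m)=0.
\end{equation}

Suppose that $c_\theta$ is not identically zero for some $\theta\neq0$. Choose
such a $\theta$ of maximal Euclidean norm, and take $\eta=\kp\theta$ in
\eqref{eq:top}. A term with $m\neq\kp$ involves a character longer than
$\theta$, so it vanishes. Hence $c_\theta(\tau\kp)=0$ for all $\tau\in U$. Since
$\kp$ is invertible modulo $L$, this makes $c_\theta$ identically zero, a
contradiction. Thus $P_b(\zeta h)=c_0(b)$, which completes this step.

\textbf{Step 2:} We show that $M$ is a factor of $\Z_L^*$.

If $b,b'\in U$ are congruent modulo $L$, then $P_b-P_{b'}$ vanishes on $Z$ and
at $1$. By Lemma~\ref{lem:spec}, $P_bf=P_{b'}f$ outside a negligible set. The
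complement of $C$ is not negligible. So there is a point $y\notin C$ at which
this equality holds for all such $b,b'$ of absolute value at most $\kp L$.

For these $b$, the number $\gamma(b)=(P_bf)(y)$ depends only on $b$ modulo $L$.
It defines a function on $\Z_L^*$ with non-negative integer values. By
\eqref{eq:unit}, applied to $\sigma\tau$ with $\tau\in U$ and $1\leq\tau\leq L$,
\[\sum_{m\in M'}\gamma(\tau m)=1\qquad\text{for all $\tau\in\Z_L^*$.}\]
Hence $\gamma$ is the indicator of a set $B$, and every $\tau^{-1}$ is uniquely
a product $mb^{-1}$ with $m\in M'$ and $b\in B$. This settles the case
$\km<\kp$.

If $\km=\kp$, then $B=-B$ and $L$ is odd. Keeping one element of each pair
$\pm b^{-1}$ gives a complement of $M$.

\textbf{Step 3:} We reduce the modulus to $v_0$.

Write $\Z_L^*=\Delta\times\Delta'$, where $\Delta$ is the product of the Sylow
subgroups for the primes dividing $K$. Choose $t\equiv1\pmod{|\Delta|}$ with
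$t\equiv0\pmod{|\Delta'|}$. By Step 2, $K$ divides $|\Delta|$, so
$\gcd(t,K)=1$.

By Lemma~\ref{lem:dilate}, the $t$-th powers of the elements of $M$ form a
factor of $\Z_L^*$. They lie in $\Delta$, so they form a factor of $\Delta$.
The map $x\mapsto x^t$ is the projection onto $\Delta$. The kernel of
$\Z_L^*\to\Z_{v_0}^*$ has order prime to $K$, so it lies in $\Delta'$.

Thus $\Delta$ is a quotient of $\Z_{v_0}^*$ in which the image of $M$ is a
factor. The theorem follows.
\end{IEEEproof}

Corollary~\ref{cor:odd} now extends from lattice tilings to all tilings.

\begin{corollary}
If $K$ is odd and $\km\geq1$, then there is no tiling of non-singular volume.
\end{corollary}

For the semi-cross, the conclusion of Theorem~\ref{th:nonsing} makes
$\{1,\dots,\kp\}$ a tile of the multiplicative group of positive rationals. So
any obstruction to the coloring problem studied in \cite{Cai21,WanWan26} also
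excludes all tilings of non-singular volume.

\begin{theorem}
\label{th:equiv}
Let $v$ be non-singular. Suppose that $v$ is a prime power, or that $K$ is a
prime power, or that $\km=\kp$ is a prime power. Then the following are
equivalent:
\begin{enumerate}
\item The $(\kp,\km,n)$-quasi-cross tiles $\Z^n$.
\item It lattice tiles $\Z^n$.
\item Every prime factor of $v$ lies in $\cP(M)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
If $v$ is a prime power, then 1) implies 3) by Theorem~\ref{th:nonsing}. In the
other cases this follows from Theorem~\ref{th:large}. Repeated use of
Construction~\ref{con:product}, starting from $n=0$, shows that 3) implies 2).
Clearly 2) implies 1).
\end{IEEEproof}

\subsection{Quasi-Crosses with Short Arms}

We now combine the preceding results with the congruence \eqref{eq:cong}. The
first part of the next lemma was proved for lattice tilings in \cite{Sch12}.

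\begin{lemma}
\label{lem:short}
Suppose that the $(\kp,\km,n)$-quasi-cross tiles $\Z^n$.
\begin{enumerate}
\item If $(\kp,\km)=(k,k-1)$ with $k\geq2$, then $\gcd(v,k)>1$.
\item If $(\kp,\km)=(4,3)$ or $(3,1)$, then $3\nmid v$.
\item If $(\kp,\km)=(4,2)$, then every prime factor of $v$ lies in $\cP(M)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) The equation $g_1=g_{-1}$ reads $f_k=f_{-k}$. If $k\in U$, then $g_k=1$ gives
$f_k+f_{-k}\leq1$, so $f_k=0$. This contradicts $\mean{f_k}=n/v$.

2) First let $(\kp,\km)=(4,3)$. By 1) and its proof, $v$ is even and
$f_4=f_{-4}$. For $m=2,3$ let $A_m$ be the set where $f_m+f_{-m}=1$. Since
$g_1=1$, the sets $C$, $A_2$, $A_3$ are disjoint, with densities $1/v$, $2n/v$,
$2n/v$.

On $A_2$ we have $f=f_4=f_{-4}=0$, so $g_2=1+f_6+f_{-6}+f_8$ there. This is even
by \eqref{eq:cong}. Since $\mean{f_8}=n/v$, the sum $f_6+f_{-6}$ is positive on
a subset of $A_2$ of lower density at least $n/v$.

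The function $g_3$ is positive on this subset, on $A_3$, and on $C$. If
$3\mid v$, it is at least $3$ on these sets. Then
\[1=\mean{g_3}\geq\frac{3(3n+1)}{7n+1},\]
which is false.

Now let $(\kp,\km)=(3,1)$. Here $v$ is odd. For $\tau\in U$, the equations
$g_\tau=g_{-\tau}$ and $g_{2\tau}=1$ give
\[f_{2\tau}+f_{3\tau}=f_{-2\tau}+f_{-3\tau},\qquad f_{2\tau}+f_{-2\tau}\leq1.\]
Hence $f_{2\tau}\leq f_{-3\tau}$. The two sides have the same mean, so they agree
outside a set of density zero.

Using $\tau=1,-1,-2$, we find that outside such a set
\[g_3=f+f_{-3}+f_3+f_6+f_9=h+f_9,\]
where $h=f+f_2+f_{-2}+f_{-4}\leq g_{-2}=1$. If $3\mid v$, then \eqref{eq:cong}
gives $f_9\geq2h$ outside that set. Taking means yields $n\geq2(3n+1)$, which is
false.

3) Here $v$ is prime to $6$. For $\tau\in U$, the equation $g_\tau=g_{-\tau}$
reads
\[f_{3\tau}+f_{4\tau}=f_{-3\tau}+f_{-4\tau}.\]
Also $f_{3\tau}+f_{-3\tau}\leq1$ and $f_{4\tau}+f_{-4\tau}\leq1$, by
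\eqref{eq:unit}. Together these force $f_{3\tau}=f_{-4\tau}$.

Let $p\mid v$. By Theorem~\ref{th:large}, the image of $M$ is a signed factor of
the cyclic group $\Gamma=\Z_p^*/\langle-4/3\rangle$. The elements $3$ and $-4$
coincide in $\Gamma$, so this image is $\{1,-1\}\cdot\{1,2,4\}$. By
Lemma~\ref{lem:signed} it is a factor of $\Gamma$. Hence $M$ is a factor of
$\Z_p^*$.
\end{IEEEproof}

\begin{theorem}
\label{th:short}
Let $\kp\leq4$ and $(\kp,\km)\neq(3,2),(4,1)$. Define
\[w=\begin{cases}
4 & \text{for $(\kp,\km)=(2,1),(3,0)$,}\\
8 & \text{for $(\kp,\km)=(4,3)$,}\\
9 & \text{for $(\kp,\km)=(4,0),(4,4)$,}\\
1 & \text{otherwise.}
\end{cases}\]
The $(\kp,\km,n)$-quasi-cross tiles $\Z^n$ if and only if $v=w^jv'$, where
$j\geq0$ and every prime factor of $v'$ lies in $\cP(M)$.
\end{theorem}
\begin{IEEEproof}
Sufficiency follows from Theorem~\ref{th:const}. Start with
Construction~\ref{con:hamming}, or with $n=0$ if $w^j=1$, and then apply
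Construction~\ref{con:product} repeatedly.

For necessity, write $v=v''v'$, where $v''$ collects the prime factors which are
at most $\kp$. The prime factors of $v'$ lie in $\cP(M)$. For the shape $(4,2)$
this is Lemma~\ref{lem:short}, and for all other shapes it is part 2) of
Theorem~\ref{th:large}. Hence $v'\equiv1\pmod K$, and so $v''\equiv1\pmod K$.

For the shapes $(1,0)$, $(1,1)$, $(2,0)$, $(2,2)$, $(3,3)$ and $(4,2)$, every
prime up to $\kp$ divides $K$, so $v''=1$. For $(3,1)$ we get $v''=1$ from
Lemma~\ref{lem:short}.

For $(2,1)$ and $(3,0)$, the number $v''$ is a power of $2$ congruent to $1$
modulo $3$. For $(4,3)$, by Lemma~\ref{lem:short}, it is a power of $2$
congruent to $1$ modulo $7$. For $(4,0)$ and $(4,4)$, it is a power of $3$
congruent to $1$ modulo $4$. In each case $v''$ is a power of $w$.
\end{IEEEproof}

Explicit descriptions of $\cP(M)$ for these shapes are known; see
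\cite{SteSza94,YuaZha20,Ye20} and the references therein.

\begin{example}
For $(2,1)$ and $(4,3)$ the set $\cP(M)$ is empty. So tilings of any kind exist
exactly when $n=(4^j-1)/3$ and $n=(8^j-1)/7$, respectively.

The set $\{\pm1,\pm2\}$ splits $\Z_p$ if and only if the class of $2$ has even
order in $\Z_p^*/\{\pm1\}$. Thus the cross with arms of length $2$ tiles $\Z^n$
if and only if the order of $2$ is divisible by $4$ modulo every prime factor of
$4n+1$. For $n\leq20$ this gives $n=1,3,4,6,7,9,10,13,15,16$.
\end{example}

For the two excluded shapes we have $K=5$, and Corollary~\ref{cor:rare} shows
that $v=2^a3^b$. Conversely, the argument for Construction~\ref{con:hamming}
turns any perfect single-error-correcting code over six letters into a tiling
by either shape. No such code of length $7$ exists \cite{GolPos64}, and it is
not known whether one exists for any length greater than $1$.

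\section{Conclusion}
\label{sec:conc}

We have shown that the splitting conditions known for lattice tilings by
quasi-crosses constrain arbitrary tilings as well. For all arm lengths, each
large prime factor of the volume yields a signed splitting, and a non-singular
volume yields a factorization of a group of units. This made the existence of
tilings and of lattice tilings equivalent for two broad ranges of parameters.
It also determined the dimensions with a tiling for twelve of the fourteen
shapes with arms of length at most $4$. Perfect codes turn out to be rare when
$K\geq3$, although codes within a factor $1-O(\log n/n)$ of the sphere-packing
bound always exist.

Two questions remain. The first is whether ``signed factor'' may be replaced by
``factor'' in Theorem~\ref{th:large} for every $K$. This would give
Theorem~\ref{th:equiv} for all non-singular volumes.

The second concerns the primes $p\leq\kp$ which divide the volume of a tiling.
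In every case we have settled, such a prime divides $K+1$, or else $\km=0$ and
it divides $2\kp+1$. We do not know whether this is true in general.

\begin{thebibliography}{99}

\bibitem{Bha20}
S.~Bhattacharya, ``Periodicity and decidability of tilings of $\Z^2$,''
\emph{Amer. J. Math.}, vol.~142, pp.~255--266, 2020.

\bibitem{Cai21}
A.~E. Caicedo, T.~A.~C. Chartier, and P.~P. Pach, ``Coloring the $n$-smooth
numbers with $n$ colors,'' \emph{Electron. J. Combin.}, vol.~28, no.~1, P1.34,
2021.

\bibitem{Cas10}
Y.~Cassuto, M.~Schwartz, V.~Bohossian, and J.~Bruck, ``Codes for asymmetric
limited-magnitude errors with application to multilevel flash memories,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~4, pp.~1582--1595, 2010.

\bibitem{CovMey99}
E.~M. Coven and A.~Meyerowitz, ``Tiling the integers with translates of one
finite set,'' \emph{J. Algebra}, vol.~212, pp.~161--174, 1999.

\bibitem{GolPos64}
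S.~W. Golomb and E.~C. Posner, ``Rook domains, Latin squares, affine planes,
and error-distributing codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~10,
pp.~196--208, 1964.

\bibitem{GreTao21}
R.~Greenfeld and T.~Tao, ``The structure of translational tilings in $\Z^d$,''
\emph{Discrete Analysis}, 2021:16.

\bibitem{HalRic74}
H.~Halberstam and H.-E. Richert, \emph{Sieve Methods}. Academic Press, 1974.

\bibitem{Hic83}
D.~Hickerson, ``Splittings of finite groups,'' \emph{Pacific J. Math.},
vol.~107, pp.~141--171, 1983.

\bibitem{KabPan88}
G.~A. Kabatyanskii and V.~I. Panchenko, ``Unit sphere packings and coverings of
the Hamming space,'' \emph{Probl. Inf. Transm.}, vol.~24, no.~4, pp.~261--272,
1988.

\bibitem{KarSza20}
J.~Kari and M.~Szabados, ``An algebraic geometric approach to Nivat's
conjecture,'' \emph{Inform. and Comput.}, vol.~271, 104481, 2020.

\bibitem{LeuZha26}
K.~H. Leung and T.~Zhang, ``A proof of purely singular splitting conjecture,''
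arXiv:2605.09871, 2026.

\bibitem{New77}
D.~J. Newman, ``Tesselation of integers,'' \emph{J. Number Theory}, vol.~9,
pp.~107--111, 1977.

\bibitem{Phe84}
K.~T. Phelps, ``A general product construction for error correcting codes,''
\emph{SIAM J. Algebraic Discrete Methods}, vol.~5, pp.~224--228, 1984.

\bibitem{Sch12}
M.~Schwartz, ``Quasi-cross lattice tilings with applications to flash memory,''
\emph{IEEE Trans. Inf. Theory}, vol.~58, no.~4, pp.~2397--2405, 2012;
arXiv:1102.2035.

\bibitem{Sch14}
M.~Schwartz, ``On the non-existence of lattice tilings by quasi-crosses,''
\emph{European J. Combin.}, vol.~36, pp.~130--142, 2014.

\bibitem{Ste72}
S.~K. Stein, ``A symmetric star body that tiles but not as a lattice,''
\emph{Proc. Amer. Math. Soc.}, vol.~36, pp.~543--548, 1972.

\bibitem{SteSza94}
S.~Stein and S.~Szab\'o, \emph{Algebra and Tiling}. Mathematical Association of
America, 1994.

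\bibitem{Sze98}
M.~Szegedy, ``Algorithms to tile the infinite grid with finite clusters,'' in
\emph{Proc. 39th IEEE Symp. Foundations of Computer Science}, 1998,
pp.~137--145.

\bibitem{Tij95}
R.~Tijdeman, ``Decomposition of the integers as a direct sum of two subsets,''
in \emph{Number Theory (Paris, 1992--1993)}. Cambridge Univ. Press, 1995,
pp.~261--276.

\bibitem{WanWan26}
L.~Wang and R.~Wang, ``Obstructions to coloring arithmetic graphs,''
arXiv:2609.15081, 2026.

\bibitem{WeiSch22}
H.~Wei and M.~Schwartz, ``On tilings of asymmetric limited-magnitude balls,''
\emph{European J. Combin.}, vol.~100, 103450, 2022.

\bibitem{Yar13}
S.~Yari, T.~Kl{\o}ve, and B.~Bose, ``Some codes correcting unbalanced errors of
limited magnitude for flash memories,'' \emph{IEEE Trans. Inf. Theory},
vol.~59, no.~11, pp.~7278--7287, 2013.

\bibitem{Ye20}
Z.~Ye, T.~Zhang, X.~Zhang, and G.~Ge, ``Some new results on splitter sets,''
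\emph{IEEE Trans. Inf. Theory}, vol.~66, no.~5, pp.~2765--2776, 2020.

\bibitem{YuaZha20}
P.~Yuan and K.~Zhao, ``On the existence of perfect splitter sets,''
\emph{Finite Fields Appl.}, vol.~61, 101603, 2020.

\bibitem{YuaFenGe25}
Z.~Yuan, R.~Feng, and G.~Ge, ``On the existence and nonexistence of splitter
sets,'' arXiv:2507.06578, 2025.

\bibitem{ZhaGe18}
T.~Zhang and G.~Ge, ``On the nonexistence of perfect splitter sets,''
\emph{IEEE Trans. Inf. Theory}, vol.~64, no.~10, pp.~6561--6566, 2018.

\end{thebibliography}

\end{document}
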